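\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\boldsymbol E}
\newcommand{\PP}{\boldsymbol P}
\newcommand{\calC}{\mathcal C}
\newcommand{\calH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\w}{\wedge}

\title{Near optimal trajectories of the $\infty$-Laplacian game:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Atar and Budhiraja proved that the stochastic differential game for $-2\Delta_\infty u=h$ admits near optimal plays whose trajectories and exit times converge in law to those of an explicit diffusion. We give a short proof. The diffusion is a Brownian motion along a gradient line of $u$, and a near optimal play can reproduce it exactly, slowed down by a constant factor. Convergence then follows from Brownian scaling. The weak uniqueness hypothesis of the original theorem is not needed.

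\medskip\noindent
{\bf AMS subject classifications:} 91A15, 91A23, 35J70

\noindent
{\bf Keywords:} Stochastic differential games; Infinity-Laplacian; Trigger strategies
\end{abstract}

\section{Introduction and main result}

We are concerned with the Dirichlet problem
\begin{equation}\label{pde}
-2\Delta_\infty u=h\ \text{ in }G,\qquad u=g\ \text{ on }\partial G.
\end{equation}
Here $G$ is a bounded $\calC^2$ domain in $\R^m$, $m\ge2$, the functions $g:\partial G\to\R$ and $h:\bar G\to\R\setminus\{0\}$ are continuous, and $\Delta_\infty u=|Du|^{-2}Du'\,D^2u\,Du$. Peres, Schramm, Sheffield and Wilson \cite{pssw} solved \eqref{pde} by means of the Tug-of-War game, and gave a heuristic description of its limiting trajectories. Atar and Budhiraja \cite{ab10} represented the solution as the value of a stochastic differential game (SDG). In \cite{ab08} they showed that, for smooth $u$, suitable near optimal trajectories of the SDG converge to the solution of
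\begin{equation}\label{sde}
dX_t=2\bar p(X_t)\,dW_t+2q(X_t)\,dt,
\end{equation}
where $W$ is a scalar Brownian motion and
\[
\bar p=\frac{Du}{|Du|},\qquad q=\frac{D^2u\,Du-\Delta_\infty u\,Du}{|Du|^2}.
\]
{\it Our purpose is to give a short proof of that theorem, under fewer hypotheses.} A revised version \cite{ab11} identifies a whole family of possible limits and also treats near saddle points. We have consulted only its opening, so the comparison of proofs below is with \cite{ab08}.

The state processes in \cite{ab08} only approximate \eqref{sde}, and exit times are not continuous functions of the path. The proof there analyzes and regularizes near optimizers of a Bellman--Isaacs equation, and applies a stability theorem for martingale problems. It then exhausts $G$ by subdomains and modifies the controls near the boundary to force an exit. We avoid all of these steps by making the state process an exact copy of the diffusion on a slower clock. This rests on three observations.
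\begin{enumerate}
\item The drift $q$ is the derivative of $\bar p$ along itself. Hence \eqref{sde} is solved by running $2W$ along an integral curve of $\bar p$.
\item If both players tilt their directions by the same small angle towards $q$, they can produce exactly this motion, with $W$ replaced by $\la W$ for some $\la$ slightly less than $1$.
\item The minimizer can cooperate in this way until the maximizer deviates, and pull along $-\bar p$ from then on.
\end{enumerate}
Solving an equation with scalar noise by a flow is the method of Doss \cite{doss} and Sussmann \cite{suss}. For the geometric picture see also \cite[Section 7]{pssw}. Switching after a deviation is the trigger strategy of repeated games \cite{fried}, used for nonzero-sum SDGs in \cite{bcr}. The feedback that our minimizer switches to, and its verification by It\^o's formula, come from \cite{ab08}, where that feedback is played from the start.

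We now give the precise setting, which is that of \cite{ab08}. The following is in force throughout.

\begin{assumption}\label{ass}
Problem \eqref{pde} has a classical solution $u\in\calC^2(\bar G)$ whose gradient vanishes nowhere on $\bar G$.
\end{assumption}

The game is played on a complete probability space with a right-continuous filtration $\{\mathcal F_t\}$, carrying an $(m+1)$-dimensional $\{\mathcal F_t\}$-Brownian motion with first coordinate $W$. Actions belong to $\calH=\mathcal S^{m-1}\times[0,\infty)$, where $\mathcal S^{m-1}$ is the unit sphere.

\begin{definition}
(i) A control is a progressively measurable $\calH$-valued process together with a declared bound $S\in\N$ which, almost surely, its second component never exceeds. We write $M$ for the set of controls, and omit the bound from the notation.

(ii) A strategy is a map $M\to M$ with the following property for each $t$. If two controls have the same bound and almost surely agree at a.e.\ time in $[0,t]$, then the same holds for their images. We write $\Gamma$ for the set of strategies whose images have uniformly bounded declared bounds.
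\end{definition}

When the maximizer uses $Y=(A,C)\in M$ and the minimizer uses $Z=(B,D)\in M$, the state started at $x\in\bar G$ is
\begin{equation}\label{state}
X_t=x+\int_0^t(A_s-B_s)\,dW_s+\int_0^t(C_s+D_s)(A_s+B_s)\,ds .
\end{equation}
For a path $\xi$ let $\tau_G(\xi)=\inf\{t\ge0:\xi_t\notin G\}$. With $\tau=\tau_G(X)$, the payoff is
\[
J^x(Y,Z)=\EE\Big[\int_0^\tau h(X_s)\,ds+g(X_\tau)\Big]
\]
if $\tau<\infty$ a.s. Otherwise it is $+\infty$ when $h>0$ and $-\infty$ when $h<0$. For strategies $\alpha,\beta$ put $J^x(Y,\beta)=J^x(Y,\beta[Y])$ and $J^x(\alpha,Z)=J^x(\alpha[Z],Z)$. The lower and upper values are
\[
V(x)=\inf_{\beta\in\Gamma}\sup_{Y\in M}J^x(Y,\beta),\qquad
U(x)=\sup_{\alpha\in\Gamma}\inf_{Z\in M}J^x(\alpha,Z).
\]
Both are viscosity solutions of \eqref{pde} \cite[Theorem 1.2]{ab10}, and the viscosity solution is unique \cite{pssw}. Thus
\begin{equation}\label{value}
U=V=u\quad\text{on }\bar G.
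\end{equation}
This identity is also the starting point of \cite{ab08}. It is the only result about the game that we quote.

For $\delta>0$, a pair $(Y,\beta)\in M\times\Gamma$ is a {\it $\delta$-optimal play for the lower game} from $x$ if
\[
\sup_{Y'\in M}J^x(Y',\beta)\le V(x)+\delta
\qquad\text{and}\qquad
J^x(Y,\beta)\ge\sup_{Y'\in M}J^x(Y',\beta)-\delta .
\]
The definition for the upper game is symmetric. By a {\it solution of \eqref{sde} in $G$} we mean a continuous adapted process $X$, on any filtered probability space with a Brownian motion, that satisfies \eqref{sde} up to time $\tau_G(X)$.

\begin{theorem}\label{main}
Let $X$ be a solution of \eqref{sde} in $G$ with $X_0=x\in\bar G$, and let $\tau=\tau_G(X)$. For every sequence $\delta_n\downarrow0$ there are pairs $(Y^n,\beta^n)\in M\times\Gamma$ and constants $\la_n\uparrow1$ such that the following holds.
\begin{itemize}
\item[i.] Each $(Y^n,\beta^n)$ is a $\delta_n$-optimal play for the lower game from $x$.
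\item[ii.] If $X^n$ is the state under $(Y^n,\beta^n[Y^n])$ and $\tau^n=\tau_G(X^n)$, then
\begin{equation}\label{law}
\big(X^n(\cdot\w\tau^n),\ \tau^n\big)\overset{d}{=}\big(X((\la_n^2\,\cdot)\w\tau),\ \tau/\la_n^2\big).
\end{equation}
In particular, $(X^n(\cdot\w\tau^n),\tau^n)$ converges in distribution to $(X(\cdot\w\tau),\tau)$ in $C([0,\infty):\bar G)\times[0,\infty]$.
\end{itemize}
The corresponding statement is true for the upper game.
\end{theorem}

\noindent{\it Remark.} Theorem 1.1 of \cite{ab08} asserts (i) and the convergence in (ii). It assumes in addition that $\bar p$ and $q$ have bounded, uniformly continuous extensions to $\R^m$ for which \eqref{sde} is weakly unique. A solution of the extended equation is a solution in $G$, so that theorem is contained in the one above.

\section{Proof of the main result}

We start with the flow representation of \eqref{sde} (Proposition \ref{flow}) and a verification lemma (Lemma \ref{verif}). We then construct a strategy-control pair and show that it is near optimal (Proposition \ref{play}), after which the theorem is immediate. Proposition \ref{flow} takes the place of the weak uniqueness hypothesis, and is proved last. The point $x\in\bar G$ is fixed.

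Differentiating $\bar p$ gives $D\bar p=(I-\bar p\bar p')D^2u/|Du|$. Hence, on $\bar G$,
\begin{equation}\label{geom}
q=(D\bar p)\,\bar p,\qquad q\cdot\bar p=0 .
\end{equation}
Since $G$ is $\calC^2$, we may extend $\bar p$ to a compactly supported $\calC^1$ vector field on $\R^m$. Extend $q$ by the first formula in \eqref{geom}. Let $\Phi(r,v)$, $r\in\R$, $v\in\R^m$, be the flow of $\bar p$. It is twice continuously differentiable in $r$, with
\begin{equation}\label{phi}
\Phi(0,v)=v,\qquad \partial_r\Phi=\bar p(\Phi),\qquad \partial_r^2\Phi=q(\Phi).
\end{equation}
By It\^o's formula, for any $\la\in(0,1]$ the process $\xi_t=\Phi(2\la W_t,x)$ satisfies
\begin{equation}\label{xi}
d\xi_t=2\la\,\bar p(\xi_t)\,dW_t+2\la^2q(\xi_t)\,dt .
\end{equation}
For $\la=1$ this is a solution of \eqref{sde}, and there is no other.

\begin{proposition}\label{flow}
If $X$ is a solution of \eqref{sde} in $G$, started at $x$ and driven by $W$, then almost surely $X_t=\Phi(2W_t,x)$ for all finite $t\le\tau_G(X)$.
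\end{proposition}

For actions $(a,c),(b,d)\in\calH$ define a function on $\bar G$ by
\[
\psi(a,c;b,d)=h+\tfrac12(a-b)'D^2u\,(a-b)+(c+d)(a+b)\cdot Du .
\]
Given controls $Y,Z$ with state $X$, let $\psi_s$ be the value of $\psi(Y_s;Z_s)$ at $X_s$. Put $K=4\max_{\bar G}|u|$.

\begin{lemma}\label{verif}
Let $Y,Z\in M$, $\tau=\tau_G(X)$ and $0<\eps\le1/2$. If almost surely $\psi_s\le\eps|h(X_s)|$ for a.e.\ $s<\tau$, then $J^x(Y,Z)\le u(x)+K\eps$. If instead $\psi_s\ge-\eps|h(X_s)|$, then $J^x(Y,Z)\ge u(x)-K\eps$.
\end{lemma}

\begin{proof}
Changing the signs of $u,g,h$ exchanges the two claims, so we prove the first. The function $h$ has constant sign. With $\rho=1-\eps\,\mathrm{sgn}\,h\ge1/2$, It\^o's formula gives
\[
u(x)-\EE\,u(X_{t\w\tau})=\EE\int_0^{t\w\tau}\big(h(X_s)-\psi_s\big)\,ds\ \ge\ \rho\,\EE\int_0^{t\w\tau}h(X_s)\,ds .
\]
If $h>0$, this bounds $\EE[t\w\tau]$ uniformly in $t$, so $\tau<\infty$ a.s. If $h<0$, we may assume $\tau<\infty$ a.s., since otherwise the payoff is $-\infty$. Letting $t\to\infty$, by bounded and monotone convergence,
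\[
J^x(Y,Z)-u(x)\le(\rho^{-1}-1)\big(u(x)-\EE\,u(X_\tau)\big)\le K\eps . \qedhere
\]
\end{proof}

We turn to the construction. Fix $\eps\in(0,1/2]$, and let $\la=\sqrt{1-\eps}$ and $\xi_t=\Phi(2\la W_t,x)$.

\medskip\noindent{\it The cooperative actions.}
Choose a Borel unit vector field $\nu$ on $\bar G$ with $\nu\cdot\bar p=0$ and $q=|q|\nu$. Where $q\ne0$, take $q/|q|$. Elsewhere, project the coordinate vectors $e_1,e_2$ onto $\bar p^\perp$ and normalize the first nonzero projection. Define $y^*,z^*:\bar G\to\calH$ by
\[
y^*=(a,c)=\Big(\la\bar p+\sqrt\eps\,\nu,\ \frac{\la^2|q|}{\sqrt\eps}\Big),\qquad
z^*=(b,d)=\big(-\la\bar p+\sqrt\eps\,\nu,\ 0\big).
\]
These actions produce exactly the coefficients of \eqref{xi}:
\begin{equation}\label{coef}
a-b=2\la\bar p,\qquad (c+d)(a+b)=2\la^2q .
\end{equation}
Since $q\cdot Du=0$ and $2\Delta_\infty u=-h$, it follows that
\begin{equation}\label{coop}
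\psi(y^*;z^*)=h+2\la^2\Delta_\infty u=\eps h .
\end{equation}

\noindent{\it The reply to a deviation.}
For $N\in\N$ let $z^N=(-\bar p,N)$ on $\bar G$. Take any $(a,c)\in\calH$ and put $r=|a-\bar p|$. Then $(a-\bar p)\cdot Du=-\frac12|Du|r^2$ and $h=-2\bar p'D^2u\,\bar p$, so
\begin{align*}
\psi(a,c;z^N)&=\tfrac12(a-\bar p)'D^2u\,(a+3\bar p)-\tfrac12(c+N)|Du|\,r^2\\
&\le2\|D^2u\|\,r-\tfrac12N|Du|\,r^2\ \le\ \frac{2\|D^2u\|^2}{N|Du|}.
\end{align*}
We can therefore fix $N$ so large that
\begin{equation}\label{pun}
\psi(a,c;z^N)\le\eps|h|\quad\text{on $\bar G$, for all }(a,c)\in\calH .
\end{equation}

\noindent{\it The pair.}
Extend $y^*$, $z^*$ and $z^N$ outside $\bar G$ by the constant action $(e_1,0)$. The maximizer's control is $Y^*=y^*(\xi)$, declared with any integer bound exceeding $\max|q|/\sqrt\eps$. To define the strategy, take $Y=(A,C)\in M$ and consider the stopping time at which it first deviates from $Y^*$,
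\[
\sigma=\inf\Big\{t\ge0:\int_0^t|Y_s-Y^*_s|\,ds>0\Big\}.
\]
Let $\hat X$ equal $\xi$ up to time $\sigma$, and afterwards solve
\begin{equation}\label{hat}
d\hat X_t=\big(A_t+\bar p(\hat X_t)\big)\,dW_t+(C_t+N)\big(A_t-\bar p(\hat X_t)\big)\,dt .
\end{equation}
The coefficients are bounded, progressively measurable and uniformly Lipschitz in $\hat X$, so $\hat X$ exists and is pathwise unique. With declared bound $N$, set
\[
\beta[Y]_t=\begin{cases}z^*(\hat X_t),&t\le\sigma,\\ z^N(\hat X_t),&t>\sigma.\end{cases}
\]
If two controls almost surely agree a.e.\ on $[0,t]$, they give the same $\sigma\w t$. By pathwise uniqueness they give the same $\hat X$ on $[0,t]$, and hence the same reply there. Thus $\beta\in\Gamma$.

\begin{proposition}\label{play}
The pair $(Y^*,\beta)$ is a $2K\eps$-optimal play for the lower game from $x$. Its state process coincides with $\xi$ up to time $\tau_G(\xi)$.
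\end{proposition}

\begin{proof}
Let $Y\in M$, and consider times $s<\tau_G(\hat X)$. For a.e.\ such $s\le\sigma$ we have $\hat X_s=\xi_s$, and the actions are $y^*(\xi_s)$ and $z^*(\xi_s)$. By \eqref{coef}, the integrands in \eqref{state} are then those of \eqref{xi}. For $s>\sigma$ they are those of \eqref{hat}. So the state under $(Y,\beta[Y])$ coincides with $\hat X$ up to their common exit time.

Using \eqref{coop} before $\sigma$ and \eqref{pun} after it, we get $\psi_s\le\eps|h(\hat X_s)|$ for a.e.\ $s$ before the exit. For $Y=Y^*$ we have $\sigma=\infty$, so $\hat X=\xi$ and $\psi_s=\eps h(\xi_s)$. Lemma \ref{verif} now yields
\[
\sup_{Y\in M}J^x(Y,\beta)\le u(x)+K\eps,\qquad J^x(Y^*,\beta)\ge u(x)-K\eps .
\]
Since $V(x)=u(x)$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(Y^n,\beta^n)$ be the pair constructed above with $\eps_n=\min\{1/2,\delta_n/(2K)\}$, and let $\la_n=\sqrt{1-\eps_n}$. Proposition \ref{play} gives (i), and shows that $X^n_t=\Phi(2\la_nW_t,x)$ up to the exit time. By Proposition \ref{flow}, $X$ is given up to its exit time by the same formula, with $1$ in place of $\la_n$ and with its own Brownian motion. Since $(\la_nW_t)_{t\ge0}$ has the law of $(W_{\la_n^2t})_{t\ge0}$, we obtain \eqref{law}. The right side of \eqref{law} converges to $(X(\cdot\w\tau),\tau)$ along every sample path. This proves (ii).

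For the upper game, exchange the players and replace $(u,g,h,W)$ by $(-u,-g,-h,-W)$. The state \eqref{state} is unchanged and the payoff changes sign, so the upper game becomes a lower game. Equation \eqref{sde} is also unchanged, because $\bar p$ changes sign and $q$ does not.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flow}]
We use the telescoping argument familiar from the error analysis of one-step schemes for differential equations. Let $L$ be a Lipschitz constant of $\bar p$. Stop both $X$ and $W$ at $\tau=\tau_G(X)$, keeping the same notation, so that for all times
\[
dX_s=2\bar p(X_s)\,dW_s+2q(X_s)\,d(s\w\tau).
\]
Fix $t>0$ and $n\in\N$, and let $\eta=t/n$ and $t_k=k\eta$. For $0\le k<n$ and $s\in[t_k,t_{k+1}]$ put
\[
\zeta^k_s=\Phi\big(2(W_s-W_{t_k}),X_{t_k}\big),\qquad f_k(s)=\EE|X_s-\zeta^k_s|^2 .
\]
By \eqref{phi} and It\^o's formula, $\zeta^k$ satisfies the same equation as $X$ on this interval, with the same initial value. The coefficients are bounded, so $f_k(s)=O(\eta)$ uniformly in $k$ and $s$. As $q$ is bounded and uniformly continuous,
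\[
\omega_n:=\sup_{k,s}\EE|q(X_s)-q(\zeta^k_s)|^2\to0\qquad\text{as }n\to\infty .
\]
The It\^o isometry and the Cauchy--Schwarz inequality give
\[
f_k(s)\le8L^2\int_{t_k}^sf_k(r)\,dr+8\eta^2\omega_n .
\]
By Gronwall's lemma, $f_k(t_{k+1})=o(\eta^2)$ uniformly in $k$. Hence $R_n=\sum_{k<n}|X_{t_{k+1}}-\zeta^k_{t_{k+1}}|$ satisfies $\EE R_n=n\cdot o(\eta)\to0$.

The points $v_k=\Phi(2(W_t-W_{t_k}),X_{t_k})$ lead from $v_0=\Phi(2W_t,x)$ to $v_n=X_t$. By the group property of the flow, $v_k$ and $v_{k+1}$ are the images of $\zeta^k_{t_{k+1}}$ and $X_{t_{k+1}}$ under the same map $\Phi(2(W_t-W_{t_{k+1}}),\cdot)$. Since $\Phi(r,\cdot)$ has Lipschitz constant at most $e^{L|r|}$,
\[
|X_t-\Phi(2W_t,x)|\le\exp\Big(4L\max_{s\le t}|W_s|\Big)\,R_n .
\]
The right side tends to zero in probability. Thus $X_t=\Phi(2W_t,x)$ a.s.\ for each $t$, and by continuity for all $t$ simultaneously.
\end{proof}

\end{document}
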